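\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\P{{\mathbf{P}}}
\def\K{{\mathbb{K}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\E{{\mathcal{E}}}
\def\T{{\mathcal{T}}}
\def\m{{\mathfrak{m}}}
\def\p{{\mathfrak{p}}}
\def\oS{{\overline{S}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
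\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{A combinatorial deletion theorem\\ for non-free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe proved that divisibility of characteristic polynomials at all flats
decides whether a deletion of a free arrangement is free. We extend this
to non-free arrangements. If an arrangement is dually tame, or its deletion
is tame, then one global divisibility holds if and only if the two
logarithmic derivation modules differ only in a free summand of rank one.
In the free case, a single value of the characteristic polynomials suffices.
Without tameness no lattice criterion exists: we give two arrangements in
$\Q^4$ with the same lattice, only one of which has such a decomposition.
The proof counts the zeros of a pencil of logarithmic vector fields or forms.
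\end{abstract}

\section{Introduction}

Let $\K$ be any field, $S$ the coordinate ring of $V=\K^\ell$, and $\A$ a
central arrangement of at least two hyperplanes in $V$. Fix
$H=\ker\alpha\in\A$ and put
$$
\A':=\A\setminus\{H\},\qquad e:=|\A|-|\A^H|.
$$
The remaining notation is collected in \S2. We ask how far the intersection
lattice $L(\A)$ controls the relation between the logarithmic derivation
modules $D(\A)$ and $D(\A')$. For free arrangements, Abe gave the following
answer.

\begin{theorem}[\cite{A2}, Theorem 1.2]
Suppose that $\A$ is free. Then $\A'$ is free exactly when
$\chi(\A_X^H;t)\mid\chi(\A_X;t)$ for every $X\in L(\A^H)$.
\label{Abe}
\end{theorem}

The counterpart for addition is proved in \cite{A3}, and again in \cite{AD}.
For non-free arrangements, \cite{A4} compares projective dimensions along a
deletion, and \cite{A5} compares tameness assuming local freeness along $H$.
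Our purpose is to extend the criterion of Theorem \ref{Abe} itself to
non-free arrangements. First we express its conclusion without mentioning
freeness.

\begin{define}
The pair $(\A,H)$ \textbf{splits} if there are a homogeneous derivation
$\theta$ and a graded submodule $M\subset D(\A)$ such that
$$
D(\A')=S\theta\oplus M,\qquad D(\A)=S\alpha\theta\oplus M.
$$
\label{split}
\end{define}

When one of $\A,\A'$ is free, the pair splits if and only if the other is
free too (Lemma \ref{crit}). Recall that an arrangement $\B$ is
\textbf{tame} if $\pd\Omega^p(\B)\le p$ for all $p$, and \textbf{dually tame}
if $\pd D^p(\B)\le p$ for all $p$; see \cite{DS}, \cite{A5}. Free arrangements
and arrangements of rank at most three have both properties, and generic
arrangements are tame. Our main theorem reads as follows.

\begin{theorem}
Let $t_0$ be an integer, and assume one of the following:
\begin{itemize}
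\item[$(D)$] $\A$ is dually tame and $t_0\ge|\A|$;
\item[$(\Omega)$] $\A'$ is tame and $t_0\le-1$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(1)] $(\A,H)$ splits.
\item[(2)] $\chi(\A_X^H;t)\mid\chi(\A_X;t)$ for every $X\in L(\A^H)$.
\item[(3)] $\chi(\A^H;t)\mid\chi(\A;t)$.
\item[(4)] $b_2(\A)=b_2(\A^H)+e|\A^H|$ and
$\chi(\A;t_0)=(t_0-e)\chi(\A^H;t_0)$.
\end{itemize}
If they hold, then $\deg\theta=e-1$ and $D(\A^H)\simeq M/\alpha M$.
Moreover, $\A,\A',\A^H$ are then all dually tame in case $(D)$, and all tame
in case $(\Omega)$.
\label{main}
\end{theorem}

No local freeness is required. Under these conditions, the graded Betti
numbers of $D(\A)$ and of $D(\A')$ are those of $D(\A^H)$ with one more
generator, of degree $e$ and $e-1$ respectively. The next corollary extends
the combinatorial nature of free deletions and free filtrations shown in
\cite{A2}.

\begin{cor}
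Let $\B\subset\A$, and assume that $\A$ is dually tame or that $\B$ is tame.
Then $L(\A)$ and the subset $\B$ determine whether $\B$ can be reached from
$\A$ by a sequence of split deletions.
\label{chain}
\end{cor}

For free arrangements, all the conditions in Theorem \ref{Abe} reduce to one
equality of integers.

\begin{cor}
(1)\,\, Let $\A$ be free with largest exponent $d$, and fix an integer
$t>\max\{d,e\}$. Then $\chi(\A;t)\ge(t-e)\chi(\A^H;t)$, with equality if and
only if $\A'$ is free.

(2)\,\, Let $\A'$ be free, and fix an integer $t\le-1$. Then
$|\chi(\A;t)|\ge(e-t)|\chi(\A^H;t)|$, with equality if and only if $\A$ is
free. In particular, for $\K=\R$, $\A$ is free if and only if it has exactly
$e+1$ times as many chambers as $\A^H$.
\label{free}
\end{cor}

These special cases contain the modified Orlik conjecture (\cite{A2}, \S4)
and its version for addition (\cite{A3}, Conjecture 3.5 (1)).

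To measure the failure of divisibility, let $\chi_0:=\chi/(t-1)$ and define
\begin{equation}
\begin{split}
R(\A,H;t)&:=\chi_0(\A;t)-(t-e)\chi_0(\A^H;t)\\
&\phantom{:}=\chi_0(\A';t)-(t-e+1)\chi_0(\A^H;t).
\end{split}
\label{R}
\end{equation}
Comparing first Betti numbers, we see that $\chi(\A^H;t)\mid\chi(\A;t)$ if and
only if $R(\A,H;t)=0$. The passage from global to local divisibility needs
less than tameness.

\begin{theorem}
Assume that $\pd D(\A)\le1$ or $\pd\Omega^1(\A')\le1$. If
$\chi(\A_X^H;t)\nmid\chi(\A_X;t)$ for some $X\in L(\A^H)$, then $R(\A,H;t)$ is
non-zero, and its degree is the largest dimension of such an $X$.
\label{pd1}
\end{theorem}

One would like to drop the hypotheses of Theorems \ref{main} and \ref{pd1}
altogether. This is impossible. Nor can $\A$ and $\A'$ be interchanged in the
hypotheses of Theorem \ref{main}.

\begin{theorem}
\begin{itemize}
\item[(1)] There are two pairs $(\A,H)$ in $\Q^4$, with a lattice isomorphism
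matching the distinguished hyperplanes, such that one splits and the other
does not. Both satisfy condition (2) of Theorem \ref{main}.
\item[(2)] There are two such pairs in $\Q^{10}$ which both satisfy
$\pd\Omega^1(\A')\le1$.
\item[(3)] In $\Q^4$ there is a non-split pair with
$\chi(\A^H;t)\mid\chi(\A;t)$ and $\A$ tame, and another one with
$\chi(\A^H;t)\mid\chi(\A;t)$ and $\A'$ dually tame.
\item[(4)] In $\Q^{16}$ there is a pair with $\chi(\A^H;t)\mid\chi(\A;t)$ and
$\chi(\A_X^H;t)\nmid\chi(\A_X;t)$ for some $X\in L(\A^H)$.
\end{itemize}
\label{sharp}
\end{theorem}

The positive results come from the following inequalities, in which tameness
is needed only for the case of equality.

\begin{theorem}
(1)\,\, Assume that $D(\A')\setminus D(\A)$ contains a homogeneous element of
degree $e-1$. Let $d$ be the largest degree of a minimal generator of $D(\A)$,
and let $t$ be an integer with $t>e$ and $t>\min\{d,|\A|-1\}$. Then
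$$R(\A,H;t)\ge0.$$
If equality holds and $\A$ is dually tame, then $(\A,H)$ splits.

(2)\,\, Assume that $\Omega^1(\A)\setminus\Omega^1(\A')$ contains a
homogeneous element of degree $-e$, and let $t\le-1$ be an integer. Then
$$(-1)^{\ell-1}R(\A,H;t)\ge0.$$
If equality holds and $\A'$ is tame, then $(\A,H)$ splits.
\label{ineq}
\end{theorem}

The article is arranged as follows. In \S2 we fix notation and prepare
criteria for splitting. Theorem \ref{ineq} is proved in \S3. In \S4 we deduce
the main results and construct the examples of Theorem \ref{sharp}.

\section{Preliminaries}

Our general reference is \cite{OT}. Let $\m$ be the homogeneous maximal ideal
of $S$ and $\oS:=S/\alpha S$. For an arrangement $\B$ with defining forms
$\alpha_L$ $(L\in\B)$, put $Q(\B):=\prod_L\alpha_L$. For $X\in L(\B)$, the
\textbf{localization} is $\B_X:=\{L\in\B\mid L\supset X\}$ and the
\textbf{restriction} is $\B^X:=\{L\cap X\mid L\in\B\setminus\B_X\}$. With the
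M\"obius function $\mu$, the \textbf{characteristic polynomial} is
$$
\chi(\B;t)=\sum_{X\in L(\B)}\mu(X)t^{\dim X}=\sum_i(-1)^ib_i(\B)t^{\ell-i}.
$$
We have $\chi(\A;t)=\chi(\A';t)-\chi(\A^H;t)$. The modules of
\textbf{logarithmic derivations} and \textbf{logarithmic forms} are
\begin{align*}
D(\B)&:=\{\theta\in\Der S\mid\theta(\alpha_L)\in S\alpha_L\ (\forall L\in\B)\},\\
\Omega^1(\B)&:=\{\omega\in Q(\B)^{-1}\Omega^1_V\mid
Q(\B)\,d\alpha_L\wedge\omega\in\alpha_L\Omega^2_V\ (\forall L\in\B)\}.
\end{align*}
We grade them by $\deg\partial_{x_i}=\deg dx_i=0$. They are dual to each other
under the natural pairing $\langle\ ,\ \rangle$, hence reflexive, and of
projective dimension at most $\ell-2$ when $\ell\ge2$. We write $\theta_E$ for
the Euler derivation, and $\partial_v$ for the constant derivation given by
$v\in V$.

For a reflexive module $N$ of rank $n$, put $N^{[p]}:=(\wedge^pN)^{**}$. Up to
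shifts,
$$
N^{[n]}\simeq S,\qquad N^{[n-p]}\simeq(N^*)^{[p]},\qquad
(S\oplus N)^{[p]}\simeq N^{[p]}\oplus N^{[p-1]}.
$$
The usual modules of higher order are $D^p(\B)=D(\B)^{[p]}$ and
$\Omega^p(\B)=\Omega^1(\B)^{[p]}$. All these identifications can be checked in
codimension one, since the modules are reflexive.

For a prime $\p\subset S$, let $X(\p)$ be the intersection of all $L\in\A$
with $\alpha_L\in\p$. If $X=X(\p)$, then the logarithmic modules of $\A$ and
$\A'$ agree at $\p$ with those of $\A_X$ and $\A'_X:=\A_X\setminus\{H\}$. The
latter are extended from graded modules over the coordinate ring of $V/X$.
Hence upper bounds for projective dimensions, and in particular both kinds of
tameness, pass from $\A,\A'$ to $\A_X,\A'_X$.

We use Saito's criterion and Terao's addition-deletion and factorization
theorems (\cite{OT}, Theorems 4.19, 4.51 and 4.137), and the next two results.

\begin{theorem}[Solomon--Terao formula, \cite{ST}]
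The series
$\Psi(\B;x,y):=\sum_p\Hilb(D^p(\B);x)(y(x-1)-1)^p$ is a polynomial in $x,y$,
and $\chi(\B;t)=(-1)^\ell\Psi(\B;1,t)$.
\label{ST}
\end{theorem}

\begin{theorem}[\cite{A1}]
We always have $b_2(\A)\ge b_2(\A^H)+e|\A^H|$. If $\A^H$ is free and
$\chi(\A^H;t)\mid\chi(\A;t)$, then $\A$ is free.
\label{division}
\end{theorem}

Equality in the first assertion is called the \textbf{$b_2$-equality}.

Let $B:=\overline{Q(\A')}/Q(\A^H)\in\oS$ be Terao's polynomial, of degree
$e-1$; a bar denotes reduction modulo $\alpha$. For $\theta\in D(\A')$ and
$\omega\in\Omega^1(\A)$, define $\partial(\theta)$ and $\res(\omega)$ by
$$
\overline{\theta(\alpha)}=\partial(\theta)B,\qquad
\overline{\alpha\omega}=\frac{\res(\omega)}{B}\,d\alpha.
$$
Both lie in $\oS$, by results of Terao (\cite{OT}, Proposition 4.41) and
Ziegler (\cite{Zi}, Theorem 5.1); see also \cite{AD}, and \cite{AM} on residue
ideals. This gives exact sequences
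\begin{equation}
0\to D(\A)\to D(\A')\stackrel{\partial}{\to}\oS,\qquad
0\to\Omega^1(\A')\to\Omega^1(\A)\stackrel{\res}{\to}\oS,
\label{seq}
\end{equation}
where $\partial$ has degree $1-e$ and $\res$ has degree $e$. By definition,
\begin{equation}
\overline{\langle\theta,\alpha\omega\rangle}=\partial(\theta)\res(\omega).
\label{pair}
\end{equation}
At a prime $\p\ni\alpha$, these maps agree up to units with those of
$(\A_{X(\p)},H)$. If $\res$ is surjective, we can choose a homogeneous $\omega$
with
\begin{equation}
\res(\omega)=1,\qquad\langle\theta_E,\omega\rangle=0.
\label{omega}
\end{equation}
Indeed, $\langle\theta_E,\omega\rangle$ is a polynomial of degree $1-e$. It
vanishes if $e>1$, and if $e=1$ we subtract a constant multiple of
$d\alpha_L/\alpha_L$ with $L\in\A'$.

\begin{lemma}
(1)\,\, The following are equivalent: (a) $(\A,H)$ splits; (b) $\partial$ and
$\res$ are surjective; (c) $\langle\theta,\alpha\omega\rangle\notin\m$ for some
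$\theta\in D(\A')$ and $\omega\in\Omega^1(\A)$. In any splitting,
$\deg\theta=e-1$.

(2)\,\, If $(\A,H)$ splits, then so does $(\A_X,H)$ for every $X\in L(\A^H)$.

(3)\,\, If one of $\A,\A'$ is free, then $(\A,H)$ splits if and only if both
are free. In particular, $(\A_X,H)$ splits when $\codim_VX\le2$.
\label{crit}
\end{lemma}

\noindent\textbf{Proof}.
(1) Given a splitting, the projection of $D(\A)$ onto $S\alpha\theta\simeq S$
is a form $\omega$ with $\langle\theta,\alpha\omega\rangle=1$. So (a) implies
(c), and (\ref{pair}) shows that $\partial(\theta)$ is a non-zero constant,
whence $\deg\theta=e-1$. Since the images of $\partial$ and $\res$ are
homogeneous ideals, (c) implies (b) by (\ref{pair}). Assume (b), and take
homogeneous $\theta,\omega$ with $\partial(\theta)=\res(\omega)=1$. Then
$\langle\theta,\alpha\omega\rangle$ has degree zero, so it equals $1$. Thus
$D(\A')=S\theta\oplus M$, where $M$ is the kernel of $\alpha\omega$ on
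$D(\A')$. By (\ref{pair}), $\partial(M)=0$, and hence
$D(\A)=\ker\partial=S\alpha\theta\oplus M$.

(2) The images of the two maps for $\A_X$ are generated by homogeneous
polynomials on $H/X$, and they become the unit ideal at the generic point of
$X$. So they are the unit ideal.

(3) A graded direct summand of a free module is free, which gives one
implication. If both arrangements are free, the matrix of
$D(\A)\subset D(\A')$ in homogeneous bases has determinant $\alpha$ up to a
scalar. So it has rank $\ell-1$ modulo $\m$. Hence $\ell-1$ basis elements of
$D(\A)$, together with some homogeneous $\theta$, form a basis of $D(\A')$.
Replacing $\theta$ by $\alpha\theta$ gives a basis of $D(\A)$ by Saito's
criterion.\owari

\begin{lemma}
For $X\in L(\A^H)$, put $e_X:=|\A_X|-|\A_X^H|$ and
$c(X):=-\mu(X)-e_X\mu^H(X)$, where $\mu^H$ is the M\"obius function of
$L(\A^H)$. Then
$$
R(\A,H;t)=\sum_{X\in L(\A^H)}c(X)t^{\dim X}.
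$$
We have $c(X)=0$ if $\codim_VX\le2$, and $c(X)\ge0$ if $\codim_VX=3$. The
$b_2$-equality holds if and only if $c(X)=0$ for all $X$ of codimension three,
and then $(\A_X,H)$ splits for all these $X$.
\label{local}
\end{lemma}

\noindent\textbf{Proof}.
For $L\in\B$, deconing along $L$ gives
$\sum_{X\not\subset L}\mu(X)t^{\dim X}=t\chi_0(\B;t)$. Therefore
$\chi_0(\B;t)=-\sum_{X\subset L}\mu(X)t^{\dim X}$. Apply this to $(\A,H)$ and
to each $(\A^H,Y)$ in
$$
R(\A,H;t)=\chi_0(\A;t)-\chi(\A^H;t)+\sum_{Y\in\A^H}(e_Y-1)\chi_0(\A^H;t).
$$
Since $\sum_{Y\in\A^H_X}(e_Y-1)=e_X-1$, the formula follows. The vanishing in
codimension at most two is immediate. Hence the coefficient of $t^{\ell-2}$ in
$(t-1)R(\A,H;t)$ is
$$
b_2(\A)-b_2(\A^H)-e|\A^H|=\sum_{\codim_VX=3}c(X).
$$
Note that $c(X)$ depends only on $(\A_X,H)$. For $X$ of codimension three,
Theorem \ref{division} applied to $\A_X$ thus gives $c(X)\ge0$. If $c(X)=0$,
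then $R(\A_X,H;t)=0$. As $\A_X^H$ has rank two, it is free. So $\A_X$ is free
by Theorem \ref{division}, and $\A'_X$ is free by Terao's deletion theorem.
Now use Lemma \ref{crit} (3).\owari

The following is a variant of the surjection theorems in \cite{A4}, \cite{A5}
and \cite{AD}.

\begin{lemma}
The map $\partial$ is surjective if $\A$ is free, or if $\pd D(\A)\le1$ and
the $b_2$-equality holds. The map $\res$ is surjective if $\A'$ is free, or if
$\pd\Omega^1(\A')\le1$ and the $b_2$-equality holds.
\label{surj}
\end{lemma}

\noindent\textbf{Proof}.
Let $J$ be the image of $\partial$. Suppose that $J\ne\oS$, and let
$\p\subset S$ be minimal in the support of $\oS/J$. Then $(\A_{X(\p)},H)$ does
not split. By Lemmas \ref{crit} and \ref{local}, $\hgt\p\ge3$, and
$\hgt\p\ge4$ under the $b_2$-equality. Under either hypothesis,
$\depth D(\A)_\p\ge3$. Also $\depth D(\A')_\p\ge2$ by reflexivity, so
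$\depth J_\p\ge2$ by (\ref{seq}). Since $\depth\oS_\p\ge2$, we get
$\depth(\oS/J)_\p\ge1$. This is impossible for a non-zero module of finite
length. The same argument applies to the second sequence in
(\ref{seq}).\owari

\section{Proof of Theorem \ref{ineq}}

By Lemma \ref{crit} (1), splitting is unaffected by field extensions, and so
are all our hypotheses. In this section we therefore assume that $\K$ is
algebraically closed. Put $n:=\ell-1$. For $\B\ne\emptyset$, let
$$
D_0(\B):=D(\B)/S\theta_E,\qquad
\Omega_0(\B):=\{\xi\in\Omega^1(\B)\mid\langle\theta_E,\xi\rangle=0\}.
$$
These are mutually dual of rank $n$. They are direct summands of $D(\B)$ and
$\Omega^1(\B)$, because $\langle\theta_E,d\alpha_L/\alpha_L\rangle=1$.

For an element $\nu$ of a reflexive module $N$, let
$I(\nu):=\{\varphi(\nu)\mid\varphi\in N^*\}$ be its \textbf{order ideal}.
Where $N$ is locally free, it defines the usual zero scheme of $\nu$. If $\nu$
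is homogeneous, put $Z(\nu):=\Proj S/I(\nu)\subset\P^n$. Exterior
multiplication and contraction extend to the modules $N^{[p]}$, and
\begin{equation}
\iota_\varphi(\nu\wedge\tau)+\nu\wedge\iota_\varphi\tau=\varphi(\nu)\tau
\qquad(\varphi\in N^*,\ \tau\in N^{[p]}).
\label{homotopy}
\end{equation}
The next two lemmas adapt known techniques. The complexes go back to
\cite{ST}, their use for counting zeros to \cite{OT2}, and their acyclicity
under tameness is used, for example, in \cite{CDFV}.

\begin{lemma}
Let $t\ne1$ be an integer, and let $\nu$ belong to $D_0(\B)_t$ or to
$\Omega_0(\B)_{-t}$. Assume that $Z(\nu)$ meets no hyperplane of $\B$. Then
$Z(\nu)$ is finite, of length $\chi_0(\B;t)$ in the first case and
$(-1)^n\chi_0(\B;t)$ in the second.
\label{count}
\end{lemma}

\noindent\textbf{Proof}.
The scheme $Z(\nu)$ is finite since it misses a hyperplane. Consider the
complex with terms $D_0(\B)^{[p]}(pt)$, $0\le p\le n$, and differential
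$\nu\wedge$ in the first case and $\iota_\nu$ in the second. By
(\ref{homotopy}), its sheafification is exact off $Z(\nu)$. Near $Z(\nu)$ it
is the Koszul complex of a regular sequence of length $n$. So its only
homology sheaf is $\mathcal{O}_{Z(\nu)}$, placed at $p=n$ and at $p=0$
respectively. Put
$$
G(x):=\sum_p(-1)^px^{-pt}\Hilb(D_0(\B)^{[p]};x).
$$
Then $\lim_{x\to1}(1-x)G(x)$ equals $(-1)^n\len Z(\nu)$ in the first case and
$\len Z(\nu)$ in the second. On the other hand,
$D(\B)\simeq S(-1)\oplus D_0(\B)$ gives
$$
\Psi\Bigl(\B;x,\frac{1-x^{-t}}{x-1}\Bigr)=(1-x^{1-t})G(x).
$$
By Theorem \ref{ST}, the left side tends to $(1-t)(-1)^n\chi_0(\B;t)$ as
$x\to1$. Hence $\lim_{x\to1}(1-x)G(x)=(-1)^n\chi_0(\B;t)$.\owari

\begin{lemma}
Let $N$ be a reflexive module of rank $n$ over a regular local ring $O$, with
$\pd N^{[p]}\le p$ for all $p$. For $\nu\in N$, every minimal prime of
$I(\nu)$ has height at most $n$.
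\label{height}
\end{lemma}

\noindent\textbf{Proof}.
Localize at such a prime, and suppose that $\dim O>n$. Consider the complex
$C_i:=N^{[n-i]}$, $0\le i\le n$, with differential $\nu\wedge$. Its homology
has finite length by (\ref{homotopy}), and
$\depth C_i\ge\dim O-(n-i)\ge i+1$. By the acyclicity lemma (\cite{E}, Lemma
20.11), $H_i=0$ for $i>0$. The same depth bounds then give $\depth H_0\ge1$.
But $C_1\to C_0$ is the evaluation map $N^*\to O$ at $\nu$. So $H_0=O/I(\nu)$
is non-zero of finite length, a contradiction.\owari

We treat both parts of Theorem \ref{ineq} together. In case (1), choose a
homogeneous $\theta$ with $\partial(\theta)=1$. In case (2), choose $\omega$ as
in (\ref{omega}). Use the following notation:
$$
\begin{array}{c|ccccc}
 & N & N'' & \eta\in N & \delta & w:=\delta-\deg\eta\\ \hline
(1) & D_0(\A) & D_0(\A^H) & \alpha\theta & t & t-e\\
(2) & \Omega_0(\A') & \Omega_0(\A^H) & \alpha\omega & -t & e-1-t
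\end{array}
$$
In both cases $w\ge1$. Let $\rho:N\to N''$ be the restriction to $H$ of
derivations or of forms (see \cite{AD}). For $X\in L(\A)$, let $X^\circ$ be the
set of non-zero points of $X$ lying on no hyperplane of $\A\setminus\A_X$.

The module $N$ is locally free at the points of $V^\circ\cup H^\circ$. Take
coordinates with $x_1=\alpha$. Along $H^\circ$, the element $\eta$ reduces to
$Bx_1\partial_{x_1}$ in case (1), and to $dx_1/B$ in case (2). Since $B$ is
invertible on $H^\circ$, we obtain an exact sequence of vector bundles
\begin{equation}
0\to\mathcal{O}_{H^\circ}\stackrel{\eta}{\to}N|_{H^\circ}
\stackrel{\rho}{\to}N''|_{H^\circ}\to0.
\label{bundle}
\end{equation}

\begin{lemma}
There is $\nu\in(\m N)_\delta$ such that $Z(\nu)$ meets no hyperplane of $\A$,
and $Z(\rho\nu)$ meets no hyperplane of $\A^H$.
\label{generic}
\end{lemma}

\noindent\textbf{Proof}.
Put $W:=(\m N)_\delta$. Let $X\in L(\A)$ with $X\ne0,V$. Choose $L\in\A_X$,
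with $L\ne H$ unless $X=H$. Put $Q^X:=Q(\A)/Q(\A_X)$. Then
$Q^X\partial_v\in D(\A)$ for $v\in X$, and $Q^X$ has no zero on $X^\circ$. For
$u\in V^*$, put $\xi_u:=du-u\,d\alpha_L/\alpha_L$, a form of degree zero
killed by $\theta_E$. For $x\in X^\circ$ we define a map $\lambda_x$ from $N$
to a vector space of dimension $\dim X$, such that
$\lambda_x(f\nu)=f(x)\lambda_x(\nu)$ for $f\in S$.

In case (1), put
$$
\lambda_x(\nu):=\nu(x)-\bigl(\nu(\alpha_L)/\alpha_L\bigr)(x)\cdot x\in X.
$$
Its coordinates are the values $\langle\nu,\xi_u\rangle(x)$. We have
$\lambda_x(Q^X\partial_v)=Q^X(x)v$. Hence the elements of degree at most
$\min\{d,|\A|-1\}$ already map onto $X$.

In case (2) with $X\ne H$, let $\lambda_x(\nu)\in X^*$ be
$v\mapsto\langle\partial_v,\nu\rangle(x)$. This is defined because
$\langle Q^X\partial_v,\nu\rangle\in S$. Here $\xi_u\in N$ and
$\lambda_x(\xi_u)=u|_X$. In case (2) with $X=H$, let $\lambda_x(\nu)$ be the
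value $\nu(x)$ in the annihilator of $x$ in $V^*$. The forms $\xi_u$, now built
from any $L\in\A'$, map onto this space.

In all cases, elements of degree less than $\delta$ map onto the target.
Multiplying them by powers of a linear form not vanishing at $x$, we see that
$\lambda_x|_W$ is surjective. Therefore
$$
\{([x],\nu)\in\P(X^\circ)\times W\mid\lambda_x(\nu)=0\}
$$
has dimension $\dim W-1$. So a general $\nu\in W$ has $\lambda_x(\nu)\ne0$ for
all $X$ and all $x\in X^\circ$. By construction, this gives an element of
$I(\nu)$ not vanishing at $x$. If $X\subsetneq H$, then $\lambda_x(\nu)$ is
computed from $\rho\nu$ by the same formula for $\A^H$ and $L\cap H$. So
$I(\rho\nu)$ does not vanish at $x$ either.\owari

\noindent\textbf{Proof of Theorem \ref{ineq}}.
Take $\nu$ as in Lemma \ref{generic}. Let $s$ be a variable of degree $w$,
regard $\nu-s\eta$ as a homogeneous element of $N\otimes_SS[s]$, and put
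$$
T:=S[s]/I(\nu-s\eta),\qquad P:=\K[\alpha,s].
$$
Since $Z(\nu)$ misses $H$, the ring $T/(\alpha,s)=S/(\alpha,I(\nu))$ is
finite-dimensional. So $T$ is a finite $P$-module, and $\dim T\le2$.

For a closed point $y=(x,s_0)\in\Spec T\subset V\times\K$ over $q\in\Spec P$,
let $m_y$ be the rank of the completion $\widehat T_y$ over $\widehat P_q$. We
use three facts.
\begin{itemize}
\item[(i)] The sum of the $m_y$ over a fiber is the rank of $T$ over $P$, and
so does not depend on $q$.
\item[(ii)] If $\dim T_y=2$, then $m_y>0$.
\item[(iii)] If $x\in V^\circ\cup H^\circ$, then $m_y$ is the length of the
fiber at $y$.
\end{itemize}
The first two hold for any finite $P$-algebra. In (iii), $T_y$ is cut out by
$n$ equations in a regular local ring of dimension $n+2$. It is thus a
complete intersection of dimension two, and $\widehat T_y$ is free over
$\widehat P_q$.

The fiber over $(\alpha,s)=(1,0)$ is isomorphic to $Z(\nu)$, and all its
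points have $x\in V^\circ$. So the sum in (i) equals $\len Z(\nu)$.

Now consider the fiber $F$ over $(\alpha,s)=(0,1)$, and its part $F^\circ$
where $x\in H^\circ$. Let $Y$ be the zero scheme of $\rho\nu$ on $H^\circ$. It
is the punctured cone over $Z(\rho\nu)$. Thus $Y=\Spec C[u^{\pm1}]$, where $C$
is the coordinate ring of the finite scheme $Z(\rho\nu)$ and $u$ defines a
hyperplane of $\A^H$. By (\ref{bundle}), on $Y$ we have $\nu=g\eta$ for a
unique function $g$, homogeneous of degree $w$. It is a unit because $\nu$ has
no zero on $H^\circ$. So $g=g_0u^w$ with $g_0\in C^\times$. Again by
(\ref{bundle}), $F^\circ$ is the subscheme $g=1$ of $Y$, which has length
$w\dim_\K C$. We conclude that
\begin{equation}
\len Z(\nu)-w\len Z(\rho\nu)=\sum_{y\in F\setminus F^\circ}m_y\ \ge0.
\label{key}
\end{equation}
By Lemma \ref{count} and (\ref{R}), the left side is $R(\A,H;t)$ in case (1)
and $(-1)^nR(\A,H;t)$ in case (2). This proves the inequalities.

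Finally, assume the tameness hypothesis and suppose that $(\A,H)$ does not
split. Then $I(\eta)\subset\m$ by Lemma \ref{crit} (1). Also
$I(\nu)\subset\m$, since $\nu\in\m N$. Hence the point $y_0$ with $x=0$ and
$s=1$ lies in $F\setminus F^\circ$. As $N$ is a direct summand of $D(\A)$ in
case (1) and of $\Omega^1(\A')$ in case (2), we have $\pd N^{[p]}\le p$. This
persists over the local ring of $S[s]$ at $y_0$. Lemma \ref{height} gives
$\dim T_{y_0}\ge(n+2)-n=2$. Thus $m_{y_0}>0$, and the inequality (\ref{key}) is
strict.\owari

\section{Proof of the main results}

\noindent\textbf{Proof of Theorem \ref{main}}.
$(1)\Rightarrow(2)$. This step needs no tameness. By Lemma \ref{crit} (2), it
suffices to prove global divisibility for a split pair. Put $z:=t(x-1)-1$ and
$\Phi:=\sum_p\Hilb(M^{[p]};x)z^p$. Then
$$
\Psi(\A';x,t)=(1+x^{e-1}z)\Phi,\qquad\Psi(\A;x,t)=(1+x^ez)\Phi.
$$
Since $(1+x^kz)/(x-1)\to t-k$ as $x\to1$, Theorem \ref{ST} gives
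$(t-e+1)\chi(\A;t)=(t-e)\chi(\A';t)$. This means
$\chi(\A;t)=(t-e)\chi(\A^H;t)$.

$(2)\Rightarrow(3)$. Take for $X$ the intersection of all hyperplanes of $\A$.

$(3)\Rightarrow(4)$. Both equalities follow from
$\chi(\A;t)=(t-e)\chi(\A^H;t)$.

$(4)\Rightarrow(1)$. By Lemma \ref{surj}, $\partial$ is surjective in case
$(D)$, and $\res$ is surjective in case $(\Omega)$. Since $e\le|\A|-1$, Theorem
\ref{ineq} applies with $t=t_0$.

Now assume these conditions. We claim that $\pd D^p(\A_X)\le r-3$ for all $p$
and all $X\in L(\A^H)$ of codimension $r\ge3$. To see this, regard $\A_X$ as an
essential arrangement in $V/X$. It splits along $H$. With $\omega$ as in
(\ref{omega}), the common summand constructed in Lemma \ref{crit} contains
$\theta_E$. So this summand is $S\theta_E\oplus U$, with $U$ reflexive of rank
$r-2$. Each $D^p(\A_X)$ is then a direct sum of shifts of modules $U^{[q]}$.
These are free for $q=0,r-2$. For $1\le q\le r-3$ we have $\pd U^{[q]}\le q$ in
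case $(D)$, and
$$\pd U^{[q]}=\pd(U^*)^{[r-2-q]}\le r-2-q$$
in case $(\Omega)$. The claim follows.

Since $M^{[p]}$ is a summand of $D^p(\A)$, at each prime $\p\ni\alpha$ it is
either free or of depth at least three. Hence $M^{[p]}/\alpha M^{[p]}$ is a
reflexive $\oS$-module. The restriction $D(\A)\to D(\A^H)$ has kernel
$\alpha D(\A')=S\alpha\theta\oplus\alpha M$, so it embeds $M/\alpha M$ in
$D(\A^H)$. At a prime of $\oS$ of height at most one, the corresponding flat
$X$ has codimension at most two in $V$. There $D(\A^H)$ is generated by the
Euler derivation and the $\partial_v$ $(v\in X)$, which all lift. By
reflexivity, $M/\alpha M\simeq D(\A^H)$, and then
$M^{[p]}/\alpha M^{[p]}\simeq D^p(\A^H)$ for all $p$.

Consequently $\pd_{\oS}D^p(\A^H)=\pd M^{[p]}$ and
$\pd_{\oS}\Omega^p(\A^H)=\pd(M^*)^{[p]}$. Also $D^p(\A)$ and $D^p(\A')$ are
isomorphic as ungraded modules, and so are $\Omega^p(\A)$ and $\Omega^p(\A')$.
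The assertions on tameness follow.\owari

\noindent\textbf{Proof of Corollary \ref{chain}}.
Fix an order of $\A\setminus\B$. Apply Theorem \ref{main} repeatedly,
downwards from $\A$ if $\A$ is dually tame, and upwards from $\B$ if $\B$ is
tame. (Deleting the only hyperplane of an arrangement always splits.) All
steps split if and only if the divisibility holds at each step.\owari

\noindent\textbf{Proof of Corollary \ref{free}}.
By Lemma \ref{surj}, Theorem \ref{ineq} applies without the $b_2$-equality. It
gives the inequalities, and shows that equality implies splitting.
Conversely, splitting gives $R(\A,H;t)=0$ by Theorem \ref{main}. Now use Lemma
\ref{crit} (3). For the last assertion, recall that a real arrangement $\B$ has
$|\chi(\B;-1)|$ chambers.\owari

\noindent\textbf{Proof of Theorem \ref{pd1}}.
Let $k\le\ell-3$ be the largest dimension of a flat where divisibility fails.
By Lemma \ref{local}, $c(X)=0$ if $\dim X>k$. For $\dim X=k$ we thus have
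$R(\A_X,H;t)=c(X)t^k$, and at least one of these $c(X)$ is non-zero. It
suffices to show that no two of them have opposite signs.

If $k=\ell-3$, this is part of Lemma \ref{local}. If $k<\ell-3$, then each such
$(\A_X,H)$ satisfies the $b_2$-equality and inherits the bound on the
projective dimension. Lemma \ref{surj} and Theorem \ref{ineq} give $c(X)\ge0$
for all these $X$ if $\pd D(\A)\le1$. They give $(-1)^{\ell-1+k}c(X)\ge0$ for
all these $X$ if $\pd\Omega^1(\A')\le1$.\owari

\begin{example}
In $\Q^4$, let $H=\{x_1+x_2+x_3+x_4=0\}$ and
$$
Q(\A')=x_1\prod_{1\le i<j\le4}(x_i+x_j)\prod_{2\le i<j\le4}(x_i-x_j).
$$
Removing $x_1=0$ from $\A'$ leaves a supersolvable arrangement with exponents
$(1,2,3,3)$. So $\pd\Omega^1(\A')\le1$ by Lemma \ref{surj} and (\ref{seq}), and
$\A'$ is tame because $\ell=4$. The restriction of $\A'$ to $x_1=0$ is of type
$B_3$, which gives $\chi_0(\A';t)=(t-3)(t^2-6t+11)$. The arrangement $\A^H$ is
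the braid arrangement of rank three with one generic plane added, so
$\chi_0(\A^H;t)=t^2-6t+11$. None of $\A,\A',\A^H$ is free, but $(\A,H)$ splits
by Theorem \ref{main}.
\end{example}

\noindent\textbf{Proof of Theorem \ref{sharp}}.
(1) For $a\in\{-1,2\}$, put $q(x,y):=(x-y)(x-ay)$ and define $\A'_a$ by
$$
x_1x_2x_3x_4\,q(x_1,x_2)\,q(x_3,x_4)\,(x_1-x_3)(x_2-x_4)(x_1-x_4)(x_3-ax_2)=0.
$$
Let $\alpha:=x_1-3x_2$ and $\A_a:=\A'_a\cup\{H\}$. Then $|\A_a|=13$, $e=4$, and
$B=x_2^3$ up to a scalar.

View $x_i-cx_j$ as an edge which has gain $c$ from $i$ to $j$, and gain $1/c$
from $j$ to $i$. The lattice is determined by this graph, the set of
coordinate hyperplanes, and the list of cycles whose gains have product $1$
(\cite{Za}). The edges of gain $a$ are $1\to2$, $3\to4$ and $3\to2$. A cycle
which runs along two of them forwards must be $1\to2\to3\to4\to1$, and it runs
along the third backwards. So every cycle of $\A'_a$ has gain $a^k$, with
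$k\in\{0,\pm1\}$ independent of $a$. A cycle through the edge of $H$ has gain
$3^{\pm1}a^k\ne1$. Thus $L(\A_{-1})\simeq L(\A_2)$, with $H$ corresponding to
$H$.

For $X=\{x_1=x_2=0\}$, the pair $((\A_a)_X,H)$ splits and has the same
polynomial $B$. Since $\Omega^1((\A_a)_X)\subset\Omega^1(\A_a)$, the map $\res$
is surjective for both values of $a$. For $a=-1$, the derivation
$\sum_ix_i^3\partial_{x_i}$ lies in $D(\A'_a)$ and sends $\alpha$ to $24x_2^3$
modulo $\alpha$. Hence $(\A_{-1},H)$ splits. It therefore satisfies condition
(2) of Theorem \ref{main}, and so does $(\A_2,H)$.

Conversely, suppose that $\theta\in D(\A'_a)_3$ and $\theta\notin D(\A_a)$. We
show that $a=-1$. Write $\theta(x_i)=x_iu_i$ with quadratic forms $u_i$.
Tangency to $x_i=cx_j$ means that $u_i\equiv u_j$ modulo $x_i-cx_j$.
Subtracting $u_2\theta_E$, we may assume that $u_2=0$. Then $u_1$ is a constant
multiple of $q(x_1,x_2)$, non-zero because $\theta\notin D(\A_a)$. Normalize
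$u_1=q(x_1,x_2)$. Similarly $u_3-u_4=\gamma q(x_3,x_4)$, and setting $x_3=x_1$,
$x_4=x_2$ gives $\gamma=1$. The quadratic form $u_3-q(x_3,x_2)$ now vanishes on
the three hyperplanes $x_1=x_3$, $x_2=x_4$ and $x_3=ax_2$, so it is zero. Hence
$$
u_4=q(x_3,x_2)-q(x_3,x_4)=(x_2-x_4)\bigl(a(x_2+x_4)-(1+a)x_3\bigr).
$$
On $x_4=x_1$ this must equal $u_1$, which does not involve $x_3$. So $a=-1$,
and $(\A_2,H)$ does not split.

(2) Six of the forms $x_i-cx_j$ in $\A'_a$ have $\{i,j\}\ne\{1,2\}$. Replace
each of them by the two forms $x_i-y$ and $y-cx_j$, with a new variable $y$
each time. Call the resulting arrangement in $\Q^{10}$ $\B'_a$, and keep
$\alpha$. This subdivides six edges without changing the gains of cycles, so
the two lattices are again isomorphic. Still $e=4$, $B=x_2^3$, and $\res$ is
surjective. For $a=-1$, the sum of $z^3\partial_z$ over all ten variables $z$
shows that the pair splits. For $a=2$, a cubic $\theta$ with
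$\partial(\theta)=1$ would restrict, on the intersection of the six hyperplanes
$y=x_i$, to such a derivation for $\A'_2$. This is excluded by (1).

It remains to bound the projective dimension. Let $\T\subset\B'_a$ consist of
the four hyperplanes containing $\{x_1=x_2=0\}$, and put
$\C:=\B'_a\setminus\T$. Every other flat of codimension two lies on just two
hyperplanes of $\B'_a$. Let $G$ be the quotient of the free module
$\Omega^1(\T)\oplus\bigoplus_{L\in\C}S\varepsilon_L$ by the independent
relations $d\alpha_L-\alpha_L\varepsilon_L$. Then $\pd G\le1$, and
$\varepsilon_L\mapsto d\alpha_L/\alpha_L$ defines a map $G\to\Omega^1(\B'_a)$.
At a prime of height at most two, either no member of $\C$ passes through it,
or the arrangement has normal crossings there. In both cases $G$ is free there
and the map is an isomorphism. Since $\pd G\le1$, it follows that $G$ is
reflexive, and so $G\simeq\Omega^1(\B'_a)$.

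For (3) and (4) we use the arrangement $\E$ in $\Q^4$ defined by
$$
x_0(x_1^2-x_0^2)(x_2^2-x_0^2)(x_3^2-x_0^2)(x_1+x_2)(x_2+x_3)(x_1+x_3)=0.
$$
It is a free extension of the $X_3$ arrangement, as studied by DiPasquale and
Wakefield \cite{DW}, and $\exp(\E)=(1,3,3,3)$. Indeed, deleting $x_1+x_3=0$
gives a supersolvable arrangement with exponents $(1,2,3,3)$, and the
restriction is the non-Fano arrangement, with exponents $(1,3,3)$. For
$H_0:=\{x_0=0\}$ we have $|\E^{H_0}|=6$ and $\chi_0(\E^{H_0};t)=t^2-5t+7$.

(3) Let $L:=\{x_1+x_2+3(x_3-x_0)=0\}$, $\A:=\E\cup\{L\}$ and $H:=H_0$. In the
chart $x_0=1$, the restriction $\A^L$ has eight lines, with two quadruple, two
triple and seven double points. Also $|\A^{H\cap L}|=5$. Hence
\begin{align*}
\chi_0(\A;t)&=(t-3)^3-(t^2-8t+17)=(t-4)(t^2-6t+11),\\
\chi_0(\A^H;t)&=(t^2-5t+7)-(t-4)=t^2-6t+11.
\end{align*}
By Lemma \ref{surj} for $(\A,L)$, the quotient $\Omega^1(\A)/\Omega^1(\E)$ is
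$S/\alpha_LS$, generated in degree $-2$. So $\pd\Omega^1(\A)\le1$, and $\A$ is
tame. Moreover $\Omega^1(\A)_{-4}=0$. As $e=4$, the pair $(\A,H)$ does not
split.

Next let $\A':=\E\setminus\{H_0\}$ and $H:=\{2x_0+x_1+3x_2=0\}$. Then $\A^H$
consists of seven projective lines with five triple and six double points. So
$e=3$ and
$$
\chi_0(\A^H;t)=t^2-6t+10,\qquad\chi_0(\A';t)=(t-2)(t^2-6t+10).
$$
By Lemma \ref{surj} for $(\E,H_0)$, the quotient $D(\A')/D(\E)$ is $S/x_0S$,
generated in degree $3$. So $\A'$ is dually tame, and
$D(\A')_2=S_1\theta_E\subset D(\A)$. Thus $(\A,H)$ does not split.

(4) For $j=4,5,6$, introduce variables $y_{j,1},\ldots,y_{j,j-1}$, and put
$y_{j,0}:=x_0$, $y_{j,j}:=-x_0$. Let $\A$ in $\Q^{16}$ consist of the
hyperplanes of $\E$ and
$$
y_{j,i}=y_{j,i+1}\ \ (0\le i<j),\qquad
y_{j,i}=x_1,\quad y_{j,i}=-x_2\ \ (0<i<j).
$$
Let $H:=\{x_0=0\}$. For a large prime $p$, the characteristic polynomials at
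$p$ count the points of the complements over $\mathbb{F}_p$. Put
$\sigma:=p-3$, and fix $(x_0,\ldots,x_3)$ in the complement of $\E$ or of
$\E^{H_0}$. A choice of the $y_{j,i}$ is then a walk of length $j$ from $x_0$
to $-x_0$ in the complete graph on the $\sigma+1$ elements of
$\mathbb{F}_p\setminus\{x_1,-x_2\}$. The number of these walks is
$$
\frac{\sigma^j-(-1)^j}{\sigma+1}\quad\text{if }x_0\ne0,\qquad
\frac{\sigma(\sigma^{j-1}-(-1)^{j-1})}{\sigma+1}\quad\text{if }x_0=0.
$$
The product of the three ratios telescopes, and we get
$$
\frac{\chi(\A;p)}{\chi(\A^H;p)}
=\frac{\sigma^3}{\sigma^2+\sigma+1}\cdot\frac{\sigma^6-1}{\sigma^3(\sigma^3+1)}
=\sigma-1=p-4.
$$
Hence $\chi(\A;t)=(t-4)\chi(\A^H;t)$. However, the localization at
$\{x_0=\cdots=x_3=0\}$ has essential part $\E$, and $t^2-5t+7$ does not divide
$(t-3)^3$.\owari

By Theorem \ref{sharp} (2), tameness in case $(\Omega)$ of Theorem \ref{main}
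cannot be weakened to $\pd\Omega^1(\A')\le1$. We have not settled the
corresponding question in case $(D)$. The answer is positive for $\ell\le4$,
where $\pd D(\A)\le1$ is the same as dual tameness.

\begin{problem}
Let $\ell\ge5$, $\pd D(\A)\le1$ and $\chi(\A^H;t)\mid\chi(\A;t)$. Must $(\A,H)$
split?
\end{problem}

\end{document}
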